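\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newenvironment{pf}{\noindent\textbf{Proof --} }{\hfill$\Box$\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bord}{\mathbf{Bord}}
\newcommand{\Span}{\mathbf{Span}}
\newcommand{\Fam}{\mathbf{Fam}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\im}{im}

\begin{document}

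\title{\textbf{Chern characters, equivariant traces\\ and rigid $E_n$-monoidal $\infty$-categories}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
To\"en and Vezzosi constructed a Chern character, with values in negative cyclic homology, for every stack of rigid symmetric monoidal $\infty$-categories. We replace symmetric monoidal structures by $E_n$-monoidal ones and determine exactly how much of the Chern character survives. It always exists modulo $u^{\lfloor n/2\rfloor}$, and this exponent is optimal. For $R$-linear categories we compute the optimal exponent for every commutative ring $R$ and every $n\geq 2$. Over $\Q$ the whole Chern character exists as soon as $n\geq 3$, and it need not exist for $n=2$. In characteristic $p\geq 5$ the exponent is $(p-1)(n-2)/2+1$ for even $n$ and $(p-1)(n-1)/2-1$ for odd $n$. The proof identifies the exponent with the height of an Euler class on a space of framed knots, and then computes this height.
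\end{abstract}

\tableofcontents

\section*{Introduction}

This paper determines how much commutativity a Chern character requires. Let $T$ be an $\infty$-topos, $\A$ a stack of rigid symmetric monoidal $\infty$-categories on $T$, and $LX$ the loop object of $X\in T$. The main theorem of \cite{TV} provides a map
$$\A(X)^{iso}\longrightarrow \End_{\A(LX)}(\one)^{hS^1}$$
refining the trace of monodromy. That trace already makes sense when $\A$ is $E_2$-monoidal. We find, for each $n$ and each ring of coefficients, the precise order to which an $E_n$-monoidal structure makes it $S^1$-invariant.

\medskip
\noindent\textbf{The construction in outline --}
For a space or a complex $Z$ with an action of $S^1$, and $1\leq m\leq\infty$, put
$$Z^{(m)}:=\Map_{S^1}(S^{2m-1},Z).$$
Thus $Z^{(1)}=Z$ and $Z^{(\infty)}=Z^{hS^1}$. For a complex and finite $m$, $Z^{(m)}$ is the cone of $u^m$ acting on $Z^{hS^1}$, where $u$ generates $H^2(BS^1)$. It is therefore negative cyclic homology modulo $u^m$.

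Let $\A$ be a stack of rigid $E_n$-monoidal $\infty$-categories, $n\geq 2$. The trace of monodromy is a map
$$\Tr:\A(X)^{iso}\longrightarrow HH^{\A}(X):=\End_{\A(LX)}(\one).$$
A \emph{Chern character of order $m$} is a lift of $\Tr$ to $HH^{\A}(X)^{(m)}$.

A trace is computed by closing up a strand. In an $E_n$-monoidal category this can be done along any framed knot in $\R^{n+1}$. If $K$ is the space of parametrized framed knots, we obtain a map
$$\A(X)^{iso}\longrightarrow \Map_{S^1}(K,HH^{\A}(X)).$$
In the symmetric case $K$ is contractible, and this is the map of \cite{TV}. In general, the question becomes whether the sphere $S^{2m-1}$, or its chain complex, maps equivariantly to $K$.

\medskip
\noindent\textbf{The main theorem --}
Let $R$ be a nonzero commutative ring. Put $\mu(2,R)=1$. For $n\geq 3$, put $\mu(n,R)=\infty$ if $R$ is a $\Q$-algebra. Otherwise let $p$ be the smallest prime that is not invertible in $R$, and put
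$$\mu(n,R)=\begin{cases}
(p-1)(n-2)/2+1 & \text{if $n$ is even,}\\
(p-1)(n-1)/2 & \text{if $n$ is odd and $p\leq 3$,}\\
(p-1)(n-1)/2-1 & \text{if $n$ is odd and $p\geq 5$.}
\end{cases}$$

\begin{thm}\label{main}
Let $2\leq n<\infty$ and $1\leq m\leq \infty$.
\begin{enumerate}
\item If $2m\leq n$, every stack $\A$ of rigid $E_n$-monoidal $\infty$-categories on an $\infty$-topos has a Chern character of order $m$, natural in $X$ and $\A$.
\item If $m\leq\mu(n,R)$, the same holds for every stack of $R$-linear rigid $E_n$-monoidal $\infty$-categories.
\item If $m>\mu(n,R)$, there are an $\infty$-topos $T$, a stack $\A$ as in $(2)$, an object $X\in T$ and an object $E\in\A(X)$ such that $\Tr(E)$ does not lift to $HH^{\A}(X)^{(m)}$.
\end{enumerate}
\end{thm}

Since $\mu(n,\F_2)=\lfloor n/2\rfloor$, part $(3)$ shows that the bound in $(1)$ is also optimal. Part $(3)$ excludes all lifts, whether natural or not. The first values of $\mu$ are as follows.
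$$\begin{array}{c|ccccc}
 & \F_2&\F_3&\F_5&\F_7&\Q\\ \hline
n=2&1&1&1&1&1\\
n=3&1&2&3&5&\infty\\
n=4&2&3&5&7&\infty\\
n=5&2&4&7&11&\infty\\
n=6&3&5&9&13&\infty
\end{array}$$

\medskip
\noindent\textbf{Consequences --}
For $\Q$-linear stacks, the theorem of To\"en and Vezzosi holds with ``$E_3$-monoidal'' in place of ``symmetric monoidal''. It applies, for instance, to perfect modules over a sheaf of $E_4$-algebras over $\Q$. It fails for $E_2$-monoidal stacks. Over a ring that is not a $\Q$-algebra, no finite $n$ suffices.

The proof also gives a theorem of Borsuk--Ulam type. For a field $k$ and $n\geq 3$, the class $u^d\in H^{2d}_{S^1}(K;k)$ is nonzero exactly when $d<\mu(n,k)$.

\medskip
\noindent\textbf{Earlier work --}
Hoyois, Scherotzke and Sibilla \cite{HSS} extended the construction of \cite{TV} to higher categories and to $K$-theory. Ayala and Francis \cite{AF1} constructed the invariant trace without the cobordism hypothesis. Both works assume a symmetric monoidal structure. I do not know of an earlier treatment of the invariance of traces for finite $n$.

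The reduction to knots rests on the tangle hypothesis in dimension one, proved by Ayala and Francis \cite{AF2}. We apply it to a category of families, a device due to Lurie \cite[\S 3.2]{Lu}; see also \cite{Ha}. The computation uses embedding calculus \cite{GW,GK,Si}, the Galois action of Boavida de Brito and Horel \cite{BH}, and a theorem of Alekseev, Podkopaeva and \v Severa on Drinfeld associators \cite{APS}. These results are stated where they are needed. The use of Adams operations in the homology of knot spaces goes back to Turchin \cite{Tu}.

\medskip
\noindent\textbf{Contents --}
Section 1 constructs traces along knots, reduces Theorem \ref{main} to a question about $K$, and settles the cases that need only geometry. Section 2 settles the rational case and shows that at an odd prime there is a single obstruction class. Section 3 computes how divisible this class is by $u$, and concludes.

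\medskip
\noindent\textbf{Questions not treated --}
We do not study additivity or multiplicativity of these Chern characters. In particular, we do not construct their factorization through $K$-theory.

\medskip
\noindent\textbf{Notations --}
An $R$-linear $E_n$-monoidal $\infty$-category is an $E_n$-algebra in small stable $R$-linear $\infty$-categories. \emph{Rigid} means that every object is dualizable. The trace of an endomorphism $f$ is $\mathrm{ev}\circ\beta\circ(f\otimes \mathrm{id})\circ\mathrm{coev}$, where $\beta$ is the braiding. We write $C_c\subset S^1$ for the cyclic group of order $c$, and $\mathcal S$ for the $\infty$-category of spaces. Universes are enlarged when necessary.

\section{Traces along knots}

This section contains the categorical part of the argument. Throughout, $n\geq 2$ is fixed.

\subsection{The universal trace}

Let $\Bord$ be the rigid $E_n$-monoidal $\infty$-category of framed tangles in $\R^n\times[0,1]$, as defined in \cite{AF2}. A framing of a tangle $W$ amounts to an orientation together with a homotopy from the unit tangent map $W\to S^n$ to the constant vertical map.

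\begin{thm}[Ayala--Francis \cite{AF2}]\label{tangle}
For every rigid $E_n$-monoidal $\infty$-category $\C$, evaluation at the positive point is an equivalence from the space of $E_n$-monoidal functors $\Bord\to\C$ to $\C^{iso}$.
\end{thm}

Let $K$ be the space of pairs $(\gamma,h)$, where $\gamma:S^1\to\R^{n+1}$ is a smooth embedding and $h$ is a homotopy from its unit tangent map to the constant vertical map. The circle acts on $K$ by reparametrization. Up to homotopy, $K$ is the space of connected closed framed tangles $W$ equipped with a map $W\to S^1$ of degree one.

The trace of the identity of the positive point is a figure-eight curve with one crossing. Let $\kappa\in K$ be a parametrization of it, and $K^\circ$ its component. For $n\geq 3$ we have $K^\circ=K$, since the space of embeddings is connected and $\Map(S^1,S^n)$ is simply connected.

\begin{prop}\label{theta}
There is an $S^1$-invariant map
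$$\theta:K\times \Map(S^1,\C^{iso})\longrightarrow\End_{\C}(\one),$$
natural in the rigid $E_n$-monoidal $\infty$-category $\C$, such that $\theta(\kappa,-)$ is the trace of monodromy.
\end{prop}

\begin{pf}
Let $\Span$ be the $\infty$-category of spaces and spans, with the product of spaces as monoidal structure. Pullback and left Kan extension make $Y\mapsto\Fun(Y,\mathcal S)$ a symmetric monoidal functor from $\Span$ to presentable $\infty$-categories. Tensor it with the $E_n$-algebra $\widehat\C$ of presheaves on $\C$. The result is a lax $E_n$-monoidal functor $Y\mapsto \Fun(Y,\widehat\C)$, whose Grothendieck construction is $E_n$-monoidal over $\Span$.

Let $\Fam(\C)$ be the full monoidal subcategory of pairs $(Y,G)$ such that $G$ takes values in $\C$. A morphism $(Y,G)\to(Y',G')$ is a span $Y\leftarrow Z\to Y'$ together with a map $G|_Z\to G'|_Z$. In particular, an endomorphism of the unit is a space mapping to $\End_\C(\one)$.

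The object $(Y,G)$ has dual $(Y,G^\vee)$. The duality is given by the diagonal spans between $*$ and $Y\times Y$, with the pointwise evaluation and coevaluation. Hence $\Fam(\C)$ is rigid. Composing these spans shows that the trace of the identity of $(Y,G)$ is $Y\times_{Y\times Y}Y=LY$, with the map that sends a loop to the trace of the monodromy of $G$.

Apply Theorem \ref{tangle} to $\Fam(\C)$ and to $\Span$. In $\Span$, the object $Y$ classifies the functor $W\mapsto\Map(W,Y)$. Thus each $G\in\Map(Y,\C^{iso})$ determines a lift of this functor to $\Fam(\C)$. On endomorphisms of the unit, the lift is a map to $\End_\C(\one)$ from the space of closed framed tangles equipped with a map to $Y$. This construction is natural in $\C$ and equivariant for automorphisms of $Y$.

Take $Y=S^1$ with its translations, and restrict to connected tangles and maps of degree one. This defines $\theta$. Its value at $\kappa$ was computed in the previous paragraphs.
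\end{pf}

\subsection{The Chern character}

Let $\A$ be a stack of rigid $E_n$-monoidal $\infty$-categories on $T$. The evaluation map $S^1\to\Map_T(LX,X)$ is equivariant. Pulling back along it gives a map
$$\A(X)^{iso}\longrightarrow\Map(S^1,\A(LX)^{iso})^{hS^1}.$$
Composition with $\theta$ gives a natural map
\begin{equation}\label{univ}
\A(X)^{iso}\longrightarrow\Map_{S^1}(K^\circ,HH^\A(X)),
\end{equation}
whose evaluation at $\kappa$ is $\Tr$.

\begin{df}
We say that \emph{$\kappa$ lifts to order $m$ over $R$} if its class in $H_0(K^\circ;R)=R$ lies in the image of $\pi_0\,C_*(K^\circ;R)^{(m)}$.
\end{df}

\begin{prop}\label{crit}
\begin{enumerate}
\item An equivariant map $S^{2m-1}\to K^\circ$ gives a natural Chern character of order $m$ for all $\A$.
\item If $\kappa$ lifts to order $m$ over $R$, there is a natural Chern character of order $m$ for all $R$-linear $\A$.
\item If $\kappa$ does not lift to order $m$ over $R$, there is an example as in Theorem \ref{main} $(3)$.
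\end{enumerate}
\end{prop}

\begin{pf}
For $(1)$, restrict (\ref{univ}) along the given map.

In $(2)$, the space $HH^\A(X)$ underlies an $R$-module with an action of $S^1$. The target of (\ref{univ}) is then the space of equivariant $R$-linear maps from $C_*(K^\circ;R)$ to this module. A lift of $\kappa$ is an equivariant map $C_*(S^{2m-1};R)\to C_*(K^\circ;R)$, and we restrict along it.

For $(3)$, let $Y=S^1$, and let $\mathcal B$ be the $\infty$-category of framed tangles equipped with a map to $Y$. Precisely, $\mathcal B=\Bord\times_{\Span}\Span_*$, where $\Bord\to\Span$ is $\Map(-,Y)$ and $\Span_*$ consists of spans of pointed spaces. It is rigid, being a limit of rigid categories. The circle acts on it by translating $Y$.

Let $\C$ be the category of compact objects in $\Fun(\mathcal B^{op},D(R))$, with Day convolution. It is generated by the image of $\mathcal B$, so it is rigid. Its unit has endomorphism complex $C_*(\End_{\mathcal B}(\one);R)$. This complex has $C_*(K^\circ;R)$ as an equivariant direct summand.

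Now put $T=\Fun(BS^1,\mathcal S)$ and $\A(X)=\Fun(X,\C)^{hS^1}$. Take $X=Y$, and let $E\in\A(Y)$ send $y$ to the positive point labelled by $y$. The loops of degree one form a summand of $LY$. This summand is equivalent to $Y$, and loop rotation acts on it by translation. Restriction to it gives equivariant maps
$$HH^\A(Y)\longrightarrow\End_\C(\one)\longrightarrow\Omega^\infty C_*(K^\circ;R).$$
The monodromy of $E$ is a vertical strand whose label runs once around $Y$. Hence the composite sends $\Tr(E)$ to the class of $\kappa$. A lift of $\Tr(E)$ would therefore give a lift of $\kappa$.
\end{pf}

\begin{lem}\label{height}
For finite $m$, $\kappa$ lifts to order $m$ over $R$ if and only if $u^{m-1}$ takes the value $1$ on some class in $H_{2m-2}(K^\circ_{hS^1};R)$.
\end{lem}

\begin{pf}
Poincar\'e duality on $\mathbb{CP}^{m-1}$ identifies $\pi_0\,C_*(K^\circ;R)^{(m)}$ with
$$H_{2m-2}((K^\circ\times S^{2m-1})/S^1;R)=H_{2m-2}(K^\circ_{hS^1};R).$$
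This identification is natural for the map $K^\circ\to *$, which proves the claim.
\end{pf}

\subsection{Three geometric cases}

\begin{prop}\label{geom}
\begin{enumerate}
\item If $2m\leq n$, there is an equivariant map $S^{2m-1}\to K^\circ$.
\item We have $u^{\lfloor n/2\rfloor}=0$ in $H^*_{S^1}(K;\F_2)$.
\item If $n=2$, we have $u=0$ in $H^2_{S^1}(K^\circ;\Z)$.
\end{enumerate}
\end{prop}

\begin{pf}
$(1)$ For $m=1$, take the orbit of $\kappa$. Otherwise $K^\circ=K$. Send $v\in S^{2m-1}$ to the circle $z\mapsto zv$ in $\mathbb C^m\subset\R^n\times\{0\}$. Its tangent vectors lie on the equator of $S^n$, and the meridians provide $h$.

For the other two parts, consider the direction of the secant $\gamma(ze^{it})-\gamma(z)$. It defines a map $S^1\times[0,2\pi]\to S^n$. At $t=0$ this is the unit tangent map, and at $t=2\pi$ it is the opposite of that map.

$(2)$ The secant at $(z,t)=(1,\pi)$ gives a $C_2$-equivariant map $K\to S^n$. This map is null-homotopic: let $t$ tend to $0$ and then follow $h$. Let $w$ generate $H^1(\R\mathbb P^n;\F_2)$. The class $w^n$ is the transfer of the top class of $S^n$, so it vanishes on $K_{hC_2}$. By Leray--Hirsch, $H^*(K_{hC_2};\F_2)$ is free over $H^*_{S^1}(K;\F_2)$ on $1$ and $w$, and $w^2=u$. The claim follows.

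$(3)$ Cap off the secant map using $h$ and $-h$. We obtain an $S^1$-invariant map $K^\circ\times S^2\to S^2$, where the circle rotates the source sphere. It is constant on $K^\circ$ times either pole.

Pull the generator of $H^2(S^2)$ back to the sphere bundle $(K^\circ\times S^2)_{hS^1}$. It vanishes on both polar sections. Vanishing on the first shows that it is $d$ times the Thom class, where $d$ is the degree on a fibre. Vanishing on the second then gives $du=0$.

For $\kappa$, the homotopies $\pm h$ stay near the plane of the diagram. A direction normal to that plane has exactly one preimage, at the crossing, and this preimage is regular. So $d=\pm1$.
\end{pf}

\section{Cyclic cohomology of configuration spaces}

From now on $n\geq 3$. We describe the chains on $K$, with their circle action, by means of configuration spaces. The letter $p$ denotes an odd prime, $\lambda$ is an integer generating $\F_p^\times$, and $k$ is one of $\Q$, $\Z_p$, $\F_p$.

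\subsection{Modules over finite sets}

By a \emph{module} we mean a contravariant functor $M$ from nonempty finite sets to finitely generated $k$-modules. An example is $V(S)=k^S$, with basis $(e_a)_{a\in S}$.

Evaluating $M$ on the cyclic set $S^1_r=\{0,\dots,r\}$ gives a cocyclic module. Its totalization is a complex with an action of $S^1$,
$$C(M)=\R\Hom\big(C_*((S^1)^{-};k),M\big).$$
Write $HH^*(M)$ for its cohomology, and $HC^*(M)$ for that of $C(M)^{hS^1}$. They are computed by the usual operators $b$ and $B$ on normalized cochains. They fit into Connes' exact sequence \cite{Lo}
\begin{equation}\label{connes}
HC^{s-2}(M)\xrightarrow{\ u\ }HC^s(M)\xrightarrow{\ \iota\ }HH^s(M)\xrightarrow{\ \delta\ }HC^{s-1}(M)\xrightarrow{\ u\ }HC^{s+1}(M),
\end{equation}
in which $B=\iota\delta$. The inclusion $C_p\subset S^1$ induces a natural $u$-linear map
$$\rho:HC^s(M)\longrightarrow H^s(C_p;M(C_p)).$$

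The power map $z\mapsto z^\lambda$, applied both to the space $S^1$ and to the acting group, induces the \emph{Adams operation} $\psi$ on all these groups. It commutes with $\iota$ and $\rho$, and $\psi(u\xi)=\lambda u\,\psi(\xi)$. The following lemma is a form of the Hodge decomposition of \cite{Lo,Pi}.

\begin{lem}\label{adams}
Let $k=\F_p$, and suppose $M(*)=0$. The eigenvalues of $\psi$ on $HH^s(M)$ have the form $\lambda^i$ with $1\leq i\leq s$. If $\Hom(\Lambda^sV,M)=0$, one can take $i\leq s-1$.
\end{lem}

\begin{pf}
We have $H_i((S^1)^S;k)=\Lambda^iV(S)$, on which the power map acts by $\lambda^i$. Use the spectral sequence $\Ext^{s-i}(\Lambda^iV,M)\Rightarrow HH^s(M)$. The module $\Lambda^0V$ is represented by the point, so it does not contribute.
\end{pf}

Let $A(S)$ be the cohomology ring, with coefficients in $k$, of the space of injections $S\to\R^{n+1}$. By \cite{Co}, it is generated by classes $\omega_{ab}=(-1)^{n+1}\omega_{ba}$ of degree $n$, with relations
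$$\omega_{ab}^2=0,\qquad \omega_{ab}\omega_{bc}+\omega_{bc}\omega_{ca}+\omega_{ca}\omega_{ab}=0.$$
It is a covariant functor of $S$, by $\omega_{ab}\mapsto\omega_{f(a)f(b)}$ and $\omega_{aa}=0$. Let $A^j(S)$ be its part of degree $jn$, which we call the part of \emph{weight} $j$. Let $M_j$ be the dual module.

A monomial in the $\omega_{ab}$ is a graph with vertex set $S$, and it vanishes unless this graph is a forest. The relations preserve connected components. Thus $A^j(S)$ is a direct sum indexed by the partitions of $S$ into $|S|-j$ blocks. Let $\bar A^j(S)$ be the summand spanned by graphs without isolated vertices. For $j>0$, it vanishes unless $j+1\leq|S|\leq 2j$. Normalized cochains are dual to graphs in which only the vertex $0$ may be isolated. Hence
\begin{equation}\label{range}
\text{the normalized cochains of $M_j$ lie in degrees } j\leq s\leq 2j.
\end{equation}
The group $C_p$ permutes freely the nontrivial partitions of $C_p$. Hence
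\begin{equation}\label{free}
M_j(C_p)\text{ is a free $k[C_p]$-module for } 0<j<p-1.
\end{equation}

\begin{lem}\label{local}
Let $s\geq 2j>0$.
\begin{enumerate}
\item If $k=\Q$, then $HC^s(M_j)=0$.
\item If $k=\Z_p$ and $j=p-1$, then $\rho$ is bijective on $HC^s(M_j)$.
\end{enumerate}
\end{lem}

\begin{pf}
Filter $A^j$ by the number $c\leq 2j$ of non-isolated vertices. The graded piece is
$$S\longmapsto \tilde k[S^c/\Delta]\otimes_{\Sigma_c}\bar A^j(c),$$
where $\Delta$ is the fat diagonal. Let $G_c$ be its dual. We have
$$(S^1)^c\setminus\Delta\cong(S^1\times\Sigma_c)\times_{C_c}W_c,$$
where $W_c$ is the reduced real regular representation of $C_c$. Its origin corresponds to equally spaced points. The Thom isomorphism gives
$$HC^s(G_c)\cong H^{s-c+1}(C_c;\bar A^j(c)^\vee\otimes\mathrm{sgn}).$$
If $c$ is invertible in $k$, this is concentrated in degree $c-1<2j$. This proves $(1)$.

In $(2)$ we have $c<2p$. For $c\neq p$, the source of $\rho$ is concentrated in degree $c-1$, and $G_c(C_p)$ is free or zero. For $c=p$, the map $\rho$ is restriction to the origin of $W_p$. It is therefore multiplication by the Euler class of $W_p$, which is a unit times $u^{(p-1)/2}$. So it is surjective for $s=p-1$ and bijective for $s\geq p$.

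In all cases, the fibre of $\rho$ for $G_c$ has no cohomology in degrees $\geq 2j$. The same then holds for $M_j$.
\end{pf}

\subsection{The cocyclic model and the rational case}

For an oriented $1$-manifold $U$, let $F(U)$ be the homotopy fibre of the unit tangent map $\mathrm{Emb}(U,\R^{n+1})\to\Map(U,S^n)$ over the constant vertical map. Thus $F(S^1)=K$. On unions of intervals, $F$ is the operad $E_{n+1}$ viewed as a right $E_1$-module.

The nonempty finite unions of intervals embedded in $S^1$ form the paracyclic category, compatibly with the circle actions \cite[\S 1]{AF1}. We obtain a cocyclic space $F^\bullet$ and an equivariant map $K\to\Tot F^\bullet$. The space $F^r$ is equivalent to the configuration space of $\{0,\dots,r\}$ in $\R^{n+1}$. Moreover $H_{jn}(F^\bullet;k)=M_j(S^1_\bullet)$, since $\omega_{ab}$ restricts to zero when $a$ and $b$ lie in the same interval. This is the analogue for closed knots of Sinha's model \cite{Si}.

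Embedding calculus converges in codimension at least three \cite{GW,GK}, so $K\to\Tot F^\bullet$ is an equivalence. We also use Bousfield's convergence theorem \cite[Thm.~3.2]{Bo}. It says that chains commute with the totalization of simply connected spaces, provided the reduced normalized homology lies in positive total degrees, with finitely many nonzero groups in each. By (\ref{range}), weight $j$ contributes only in total degrees $\geq j(n-2)$, so this applies (compare \cite{We}). Thus the equivariant map
\begin{equation}\label{model}
C_*(K;k)\longrightarrow\Tot Z,\qquad Z:=C_*(F^\bullet;k),
\end{equation}
is an equivalence. The Postnikov tower of $Z$ presents $\Tot Z$ as the limit of a tower with layers $C(M_j)[jn]$.

\begin{prop}\label{rat}
Over $\Q$, $\kappa$ lifts to order $\infty$, and the lift is unique up to homotopy.
\end{prop}

\begin{pf}
For $j>0$, Lemma \ref{local} shows that $C(M_j)[jn]^{hS^1}$ lies in homological degrees $\geq j(n-2)+1$. These bounds are positive and tend to infinity. Hence $\pi_0\,C_*(K;\Q)^{hS^1}\to\pi_0\,\Q^{hS^1}=\Q$ is bijective.
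\end{pf}

\subsection{The obstruction at an odd prime}

We use the following theorem of Boavida de Brito and Horel \cite[\S 2]{BH}. The group $GT_p$ acts on the $p$-completion of the $\infty$-operad $E_{n+1}$, and the map from $E_1$ is equivariant for the trivial action on $E_1$. On homology of degree $jn$ with coefficients in $\Z_p$, the group acts through the $j$-th power of a surjective character $\chi:GT_p\to\Z_p^\times$.

Take $k=\Z_p$ and choose $g$ with $\chi(g)=\lambda$. Then $g$ acts on the right $E_1$-module $C_*(E_{n+1};\Z_p)$, and hence on $Z$. It acts on $M_j$ by $\lambda^j$. Invert either $1+g+\dots+g^{p-2}$ or $g-1$, and complete at $p$. The two results give a decomposition
$$Z\simeq Z_0\oplus Z_1,$$
where the homology of $Z_0$ consists of those $M_j$ for which $p-1$ divides $j$.

Put $M:=M_{p-1}$ and $q:=(p-1)n+1$; note that $q$ is odd. The first Postnikov invariant of $Z_0$ is a class
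$$o\in HC^q(M).$$
We use the same notation after reduction modulo $p$. The next lemma is a version of Cohen's computation for $p$ points \cite{Co}.

\begin{lem}\label{tate}
For $k=\Z_p$ or $\F_p$, multiplication by $\rho(o)$ is an isomorphism of Tate cohomology groups
$$\hat H^{s-q}(C_p;k)\longrightarrow\hat H^s(C_p;M(C_p)).$$
For odd $s$ these groups have order $p$, and $\psi$ acts on the target by $\lambda^{(s-q)/2}$.
\end{lem}

\begin{pf}
In arity $p$, the complex $Z_0$ is a $\Sigma_p$-equivariant summand of the chains on the configuration space of $p$ points. This is a manifold on which $C_p$ acts freely. So the summand has zero Tate cohomology. Its only homology groups are $k$ and $M(C_p)$, and its Postnikov invariant over $C_p$ is $\rho(o)$. This gives the isomorphism.

On the target, $\psi$ is conjugation by the permutation $z\mapsto z^\lambda$ of $C_p$. It fixes $\rho(o)$, because that class is restricted from $\Sigma_p$. Finally, $\psi$ multiplies $u$ by $\lambda$.
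\end{pf}

Let $\sigma(k)$ be the least odd $s$ for which $\rho$ is nonzero on $HC^s(M)$, with coefficients in $k$. We have
\begin{equation}\label{crude}
p\leq\sigma(\F_p)\leq\sigma(\Z_p)\leq 2p-3.
\end{equation}
The first inequality follows from (\ref{range}). The second holds because reduction modulo $p$ is bijective on the groups of Lemma \ref{tate} for odd $s$. For the third, (\ref{connes}) and (\ref{range}) show that $u:HC^{s-2}(M)\to HC^s(M)$ is onto for $s>2p-2$. So $o$ is a power of $u$ times a class of degree $2p-3$.

\begin{prop}\label{obs}
If $\kappa$ lifts to order $m$ over $\F_p$, then $2m\leq q-\sigma(\F_p)$. If $2m\leq q-\sigma(\Z_p)$, then $\kappa$ lifts to order $m$ over $\Z_p$.
\end{prop}

\begin{pf}
We may assume that $m$ is finite. By (\ref{model}), the problem is to lift $1\in k$ to $\pi_0(\Tot Z_0)^{(m)}$. A lift to $\pi_0(\Tot\tau_{\leq q-1}Z_0)^{(m)}$ exists exactly when $o\in u^mHC^{q-2m}(M)$. Since $\rho(o)\neq0$, this gives the first assertion.

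Now suppose $q-2m\geq\sigma(\Z_p)$. By Lemma \ref{tate}, there is a class $\xi\in HC^{q-2m}(M)$ with $\rho(u^m\xi)=\rho(o)$. By Lemma \ref{local}, $u^m\xi=o$.

The fibre of $\Tot Z_0\to\Tot\tau_{\leq q-1}Z_0$ involves only weights $\geq 2(p-1)$. It therefore lies in degrees $\geq 2(p-1)(n-2)$. The functor $(-)^{(m)}$ lowers connectivity by at most $2m-2$. By (\ref{crude}),
$$2m-2\leq(p-1)(n-1)-2<2(p-1)(n-2).$$
So there is no further obstruction.
\end{pf}

\section{Divisibility of the obstruction}

For $p=3$, the inequalities (\ref{crude}) give $\sigma=3$. This section treats the other odd primes. The lower bounds come from Adams operations. The upper bound for odd $n$ comes from an explicit cocycle.

\begin{thm}\label{sigma}
Let $p\geq5$. Then $\sigma(\F_p)=\sigma(\Z_p)$. This number is $2p-3$ if $n$ is even, and $p+2$ if $n$ is odd.
\end{thm}

In \S\S 3.1--3.3 we assume $p\geq5$, and $k=\F_p$ unless stated otherwise.

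\subsection{Adams operations and infinitesimal braids}

\begin{lem}\label{detect}
Let $s=\sigma(\F_p)$. Then $\lambda^{(s-q)/2}$ is an eigenvalue of $\psi$ on the subquotient $\ker B/\im B$ of $HH^s(M)$.
\end{lem}

\begin{pf}
By Lemma \ref{tate}, there is a generalized eigenvector $\xi\in HC^s(M)$ for this eigenvalue with $\rho(\xi)\neq0$. We have $B\iota\xi=0$. Suppose that $\iota\xi=B\eta$. Then (\ref{connes}) gives $\xi=\delta\eta+u\xi'$. Since $u\delta\eta=0$, and $u$ is injective on the target of $\rho$, we have $\rho(\delta\eta)=0$. Thus $\rho(\xi')\neq0$, contradicting the minimality of $s$.
\end{pf}

Let $\ft(S)=\bigoplus_{j\geq1}\ft_j(S)$ be the quadratic dual of $A(S)$. It is the Lie superalgebra with generators $t_{ab}=(-1)^{n+1}t_{ba}$ of weight $1$ and parity $n-1$, and relations
$$[t_{ab},t_{cd}]=0,\qquad[t_{ab},t_{ac}+t_{bc}]=0$$
for distinct indices. Each $\ft_j$ is a module, by $f^*t_{ab}=\sum_{f(a')=a,\,f(b')=b}t_{a'b'}$.

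We use two standard facts \cite{Ko,CG}. The kernel of $\ft(S)\to\ft(S\setminus\{a\})$ is free on the $t_{ab}$. The algebra $A(S)$ is Koszul, so it is the cohomology of $\ft(S)$. For $0<j<p$, the Chevalley--Eilenberg complex thus gives an exact sequence of modules
\begin{equation}\label{ce}
0\to M_j\to(\Lambda^j\ft)_j\to\dots\to(\Lambda^2\ft)_j\to\ft_j\to0.
\end{equation}
Exterior powers are taken in the super sense. Let $M'_j$ be the weight $j$ part of the Chevalley--Eilenberg complex of $\ft_{\geq2}$, with $\Lambda^c$ in cohomological degree $j-c$.

\begin{lem}\label{product}
Let $0<j<p$. Every eigenvalue of $\psi$ on $HH^s(M_j)$ is a product of eigenvalues on groups $HH^{s_1}(\ft_{j_1}),\dots,HH^{s_c}(\ft_{j_c})$, where
$$\sum j_l=j,\qquad\sum(s_l-1)=s-j.$$
The same holds for $HH^s(M'_j)$, with all $j_l\geq2$.
\end{lem}

\begin{pf}
Since $c<p$, the module $\Lambda^c\ft$ is a summand of $\ft^{\otimes c}$. Filter the Chevalley--Eilenberg complexes by $c$, and apply the Eilenberg--Zilber and K\"unneth theorems.
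\end{pf}

The normalized complex of $\ft_1=M_1$ has basis $t_{01}$ in degree $1$ and $t_{12}$ in degree $2$. On this basis,
\begin{equation}\label{one}
bt_{01}=t_{12}+t_{21},\qquad Bt_{12}=t_{01}-t_{10}.
\end{equation}

\subsection{The even case}

Assume that $n$ is even. The $\omega_{ab}$ are then even and antisymmetric, and the $t_{ab}$ are odd. We first use the hidden symmetry of $A(S)$ that exchanges a point of $S$ with the point at infinity (see \cite{ER}).

\begin{lem}\label{hidden}
For a finite set $I$, there is an isomorphism $A(I\sqcup\{\infty\})\cong A(\{0\}\sqcup I)$ given by
$$\omega_{ab}\longmapsto\omega_{0a}+\omega_{ab}+\omega_{b0},\qquad\omega_{a\infty}\longmapsto\omega_{0a}.$$
A map $f$ preserving $0$ acts on the left side by $\omega_{ab}\mapsto\omega_{f(a)f(b)}$. Here $f(\infty)=\infty$, and a symbol with an index $0$ is read as zero.
\end{lem}

\begin{pf}
The relations of $A$ say that the elements $\omega_{ab}$ and $\omega_{ab}+\omega_{bc}+\omega_{ca}$ have square zero. The substitution is invertible, and it matches these elements bijectively up to sign. The description of $f$ follows from the formulas.
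\end{pf}

\begin{lem}\label{nohom}
For $2\leq j<p$ and every $s$, we have $\Hom(\Lambda^sV,\ft_j)=0$.
\end{lem}

\begin{pf}
The case $s=0$ is clear, so let $I=\{1,\dots,s\}$ be nonempty. The module $\Lambda^sV$ is generated by $e_1\wedge\dots\wedge e_s\in\Lambda^sV(\{0\}\sqcup I)$. Let $\xi$ be the image of this element under a morphism to $\ft_j$.

The element $\xi$ is alternating in $I$, and it vanishes when an index of $I$ is forgotten. It is also additive in each $a\in I$, in the following sense. Its pullback under $(a,a')\mapsto(a,a)$ is the sum of its pullbacks under $(a,a')\mapsto(a,0)$ and $(a,a')\mapsto(0,a)$.

By the quadratic dual of Lemma \ref{hidden}, we may regard $\xi$ as an element of
$$\ft(I\sqcup\{\infty\})=\ft(I)\oplus\mathrm{Lie}(t_{a\infty}:a\in I).$$
Maps preserving $0$ respect both summands. So both components of $\xi$ have the three properties above. The first component vanishes when $1$ is forgotten, so it lies in the free Lie superalgebra on $t_{12},\dots,t_{1s}$.

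Each component is therefore a Lie polynomial of degree $j$ in odd variables, which is alternating and additive in each variable. Additivity implies $\F_p$-linearity. Since $j<p$, the polynomial is multilinear. It then equals its antisymmetrization divided by $j!$.

Every Lie monomial of degree at least two contains a bracket of two variables. That bracket is symmetric, because the variables are odd. So the antisymmetrization is zero.
\end{pf}

It remains to eliminate the classes of weight one. Let $H$ be the homotopy ring of the simplicial commutative algebra $A(S^1_\bullet)$. Its weight $j$ part is dual to $HH^*(M_j)$. The operator $B$ is a derivation of $H$, since it comes from a circle action on a commutative algebra.

By (\ref{one}), the weight one part of $H$ has a basis $x,y$, in degrees $2$ and $1$, and $By$ is a nonzero multiple of $x$. In the coordinates of Lemma \ref{hidden}, we take $x=\omega_{12}$ and $y=\omega_{1\infty}$.

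\begin{lem}\label{xy}
In weights less than $p$, the ring $H$ is free over $k[x]\otimes\Lambda[y]$.
\end{lem}

\begin{pf}
The faces and degeneracies of $S^1_\bullet$ preserve $0$, so we may use Lemma \ref{hidden}. By Leray--Hirsch, multiplication gives a natural isomorphism
$$A(I)\otimes\Big(k\oplus\bigoplus_{a\in I}k\,\omega_{a\infty}\Big)\cong A(I\sqcup\{\infty\}).$$
Hence $H=H^\ell\otimes\Lambda[y]$, where $H^\ell$ is the homotopy ring of $r\mapsto A(\{1,\dots,r\})$. It suffices to show that multiplication by $x$ is injective on $H^\ell$ in weights $\leq p-2$.

The normalized chains for $H^\ell$ are spanned by graphs on $\{1,\dots,r\}$ without isolated vertices. The differential is $\sum_{i=1}^{r-1}(-1)^id_i$, where $d_i$ merges $i$ and $i+1$. The product is the shuffle product. Define an operator $\partial$ as follows. If $\{1,2\}$ is a connected component of a graph, $\partial$ removes the factor $\omega_{12}$ and renumbers the other vertices. Otherwise $\partial$ gives zero.

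This is a chain map. Indeed, $\partial d_i=d_{i-2}\partial$ for $i\geq3$. For $i=1,2$, suppose that $\{1,2\}$ is a component of $d_i\alpha$. Then $\{1,2,3\}$ is a union of components of $\alpha$, and so carries at least two edges. Thus $d_i\alpha$ has two edges on two vertices, and it vanishes. So $\partial d_1=\partial d_2=0$.

Inspecting the first two positions in a shuffle gives $\partial(x\alpha)=\alpha+x\,\partial\alpha$. Suppose that $x\alpha=0$ in $H^\ell$, with $\alpha$ of weight $w\leq p-2$. Applying $\partial^c$ gives
$$c\,\partial^{c-1}\alpha+x\,\partial^c\alpha=0.$$
We have $\partial^{w+1}\alpha=0$, and $1,\dots,w+1$ are invertible. Descending induction gives $\alpha=0$.
\end{pf}

\noindent\textbf{Proof of Theorem \ref{sigma} for even $n$ --}
We work in weights less than $p$. The Chevalley--Eilenberg cochain algebra of $\ft$ resolves $A$. It is semi-free over $\mathrm{Sym}(A^1)$, and its quotient by $A^1$ is the cochain algebra of $\ft_{\geq2}$.

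Evaluate these algebras on $S^1_\bullet$. The homotopy ring of $\mathrm{Sym}(A^1)$ becomes $k[x]\otimes\Lambda[y]$. By Lemma \ref{xy}, the K\"unneth spectral sequence for the quotient collapses. Thus the weight $j$ part of $H/(x,y)$ is dual to $HH^*(M'_j)$, compatibly with $\psi$. By Lemmas \ref{adams}, \ref{product} and \ref{nohom}, the eigenvalues of $\psi$ on it in degree $s$ are of the form $\lambda^i$ with $0\leq i\leq s-j$.

Next, filter the ideal $(x,y)$ by its powers. By Lemma \ref{xy}, the graded pieces are the tensor products of $B$-complexes
$$\langle x^c,\,x^{c-1}y\rangle\otimes H/(x,y),\qquad c\geq1.$$
The first factor is acyclic. Hence $H\to H/(x,y)$ is an isomorphism on $B$-homology.

Now let $s=\sigma(\F_p)$. Since $n$ is even, $\lambda^{(s-q)/2}=\lambda^{(s-1)/2}$. Lemma \ref{detect} gives
$$(s-1)/2\equiv i\pmod{p-1}\qquad\text{for some } 0\leq i\leq s-p+1.$$
By (\ref{crude}), both sides lie between $0$ and $p-2$, so they are equal. Therefore $(s-1)/2\leq s-p+1$, that is, $s\geq2p-3$. Together with (\ref{crude}), this proves the claim.\hfill$\Box$

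\subsection{The odd case}

Assume that $n$ is odd. Then $\ft(S)$ is the ordinary Lie algebra of infinitesimal braids.

\begin{lem}\label{oddlow}
We have $\sigma(\F_p)\geq p+2$.
\end{lem}

\begin{pf}
Otherwise $\sigma(\F_p)=p$ by (\ref{crude}). The integer $(p-q)/2$ is divisible by $p-1$. So Lemma \ref{detect} shows that $1$ is an eigenvalue of $\psi$ on $HH^p(M_{p-1})$.

By (\ref{one}), $HH^*(\ft_1)=0$. For $j\geq2$, the module $\ft_j$ vanishes on sets with at most two elements, so $HH^s(\ft_j)=0$ for $s\leq1$. In Lemma \ref{product}, the equation $\sum(s_l-1)=1$ therefore forces $c=1$ and $s_1=2$. By Lemma \ref{adams}, the eigenvalue is $\lambda$ or $\lambda^2$. Neither equals $1$, since $p\geq5$.
\end{pf}

For the opposite inequality we use \cite[Prop.~3.5]{APS}. It provides a homogeneous Lie polynomial $\phi(x,y)$ of degree $p-1$ over $\F_p$ such that
\begin{equation}\label{jac}
[x,\phi(-x-y,x)]+[y,\phi(-x-y,y)]=(x+y)^p-x^p-y^p.
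\end{equation}
Moreover, the element $\phi^{1,2,3}:=\phi(t_{12},t_{23})$ satisfies
\begin{gather}
\phi^{3,2,1}=-\phi^{1,2,3},\qquad\phi^{1,2,3}+\phi^{2,3,1}+\phi^{3,1,2}=0,\label{hex}\\
\phi^{2,3,4}-\phi^{12,3,4}+\phi^{1,23,4}-\phi^{1,2,34}+\phi^{1,2,3}=0.\label{pent}
\end{gather}
Superscripts denote substitution of indices, and $12$ denotes a doubled index.

For a normalized $r$-cochain $\xi$ written in the indices $1,\dots,r$ only, the differentials are
\begin{align*}
b\xi&=\xi^{2,\dots,r+1}+\sum_{i=1}^r(-1)^i\xi^{1,\dots,(i\;i+1),\dots,r+1}+(-1)^{r+1}\xi^{1,\dots,r},\\
B\xi&=\sum_{i=0}^{r-1}(-1)^{(r-1)i}\,\xi^{i,\dots,r-1,0,\dots,i-1}.
\end{align*}
Equations (\ref{pent}) and (\ref{hex}) thus say that $b$ and $B$ kill $\phi^{1,2,3}$. We obtain a class $[\phi]\in HC^3(\ft_{p-1})$.

\begin{prop}\label{phi}
The class $\rho[\phi]\in H^3(C_p;\ft_{p-1}(C_p))$ is nonzero.
\end{prop}

\begin{pf}
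View $V^{\otimes p}$ as the module of words of length $p$ in the letters $e_a$. Let $\tau$ move the first letter to the end. Put
$$N=\ker(1-\tau),\qquad P=\im(1-\tau)\ \subset\ Q=\ker(1+\tau+\dots+\tau^{p-1}).$$

\emph{First step: a morphism $D:\ft_{p-1}\to N$.}
Adjoin an index $*$ to $S$, and identify $e_a$ with $t_{a*}$. For $\xi\in\ft_{p-1}(S)$, let $\xi^{a*}$ be obtained by doubling $a$ into $a$ and $*$. The element $D_a\xi:=\xi^{a*}-\xi$ vanishes when $*$ is forgotten. It is therefore a Lie polynomial in the $e_b$. Put
$$D\xi=\sum_ae_a\otimes D_a\xi\in V^{\otimes p}(S).$$
This is natural in $S$. The relations of $\ft$ give $[e_a,\xi^{a*}]=0$ and $[\sum_ae_a,\xi]=0$. Hence $(1-\tau)D\xi=\sum_a[e_a,D_a\xi]=0$.

\emph{Second step: $D[\phi]$ is in the image of a connecting map.}
The computation in this step is that of Alekseev and Torossian \cite[\S 4]{AT}. Consider the normalized $2$-cochain
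$$\Psi=e_1\otimes\phi^{*,1,2}+e_2\otimes\phi^{*,2,1}$$
of $V^{\otimes p}$. It is symmetric in $1$ and $2$, so $B\Psi=0$. Equation (\ref{pent}), for the indices $*,1,2,3$, gives
$$D_1\phi^{1,2,3}=\phi^{*,12,3}-\phi^{*,1,23}+\phi^{*,1,2}.$$
By (\ref{hex}), $\phi^{1,2,3}=\phi^{2,1,3}-\phi^{2,3,1}=-\phi^{3,2,1}$. Applying the previous formula to these expressions gives
\begin{align*}
D_2\phi^{1,2,3}&=\phi^{*,12,3}+\phi^{*,2,1}-\phi^{*,23,1}-\phi^{*,2,3},\\
D_3\phi^{1,2,3}&=-\phi^{*,23,1}+\phi^{*,3,12}-\phi^{*,3,2}.
\end{align*}
These three elements are the coefficients of $e_1,e_2,e_3$ in
$$-b\Psi=-\Psi^{2,3}+\Psi^{12,3}-\Psi^{1,23}+\Psi^{1,2}.$$
So $D\phi^{1,2,3}=-b\Psi$.

The element $e_1+e_2+t_{12}$ is central in $\ft(\{*,1,2\})$. Hence $\phi^{*,1,2}=-\phi(-e_1-e_2,e_1)$. By (\ref{jac}),
$$(1-\tau)(-\Psi)=J:=(e_1+e_2)^p-e_1^p-e_2^p.$$
Thus $J$ defines a class in $HC^2(P)$. Its image under the connecting map of $0\to N\to V^{\otimes p}\to P\to0$ is $D[\phi]$.

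The $k[C_p]$-module $V^{\otimes p}(C_p)$ is free. So the connecting map is injective on $H^2(C_p;P(C_p))$. It remains to show that $\rho[J]\neq0$.

\emph{Third step: $\rho[J]\neq0$.}
It is enough to prove this in $Q$. The word $e_1^p$ lies in $Q$, and $(b+uB)e_1^p=-J+ue_0^p$. Therefore
$$\rho[J]=u\cdot\Big(\sum_{a\in C_p}e_a\Big)^p\in H^2(C_p;Q(C_p)).$$
This class vanishes only if $(\sum_ae_a)^p$ is the norm of an element $f\in Q(C_p)$.

Identify $C_p$ with $\Z/p$, and consider the word $w=e_0e_1\cdots e_{p-1}$. Its translates under $C_p$ are its rotations under $\tau$. So the coefficient of $w$ in the norm of $f$ equals its coefficient in $(1+\tau+\dots+\tau^{p-1})f$, which is zero. Its coefficient in $(\sum_ae_a)^p$ is $1$. Hence $\rho[J]\neq0$.
\end{pf}

\noindent\textbf{Proof of Theorem \ref{sigma} for odd $n$ --}
We first show by induction that $\ft_j(C_p)$ is projective over $\F_p[C_p]$ for $j<p-1$. By (\ref{free}) and the induction hypothesis, (\ref{ce}) is a finite projective resolution of it. Since $\F_p[C_p]$ is self-injective, the module is projective.

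For $j=p-1$, it follows that the $p-2$ intermediate terms of (\ref{ce}) are projective at $C_p$. The iterated connecting map is therefore an isomorphism
$$H^3(C_p;\ft_{p-1}(C_p))\cong H^{p+1}(C_p;M(C_p)).$$
By Proposition \ref{phi}, the corresponding map in cyclic cohomology sends $[\phi]$ to a class in $HC^{p+1}(M)$ on which $\rho$ is nonzero.

Apply the Bockstein to obtain a class of degree $p+2$ with coefficients in $\Z_p$. By Lemma \ref{tate}, $H^{p+1}(C_p;M(C_p))=0$ over $\Z_p$. So the Bockstein is injective on the group cohomology in question, and $\rho$ is nonzero on the new class. Thus $\sigma(\Z_p)\leq p+2$. Lemma \ref{oddlow} and (\ref{crude}) finish the proof.\hfill$\Box$

\subsection{Proof of the main theorem}

Part $(1)$ of Theorem \ref{main} follows from Propositions \ref{crit} $(1)$ and \ref{geom} $(1)$. By Proposition \ref{crit}, the other two parts reduce to the following assertion:
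$$\kappa\text{ lifts to order $m$ over $R$ if and only if }m\leq\mu(n,R).$$
For $n=2$, this follows from Lemma \ref{height} and Proposition \ref{geom} $(3)$. For $n\geq3$ and $R$ a $\Q$-algebra, it follows from Proposition \ref{rat}.

Let $n\geq3$, and write $\mu_p=\mu(n,\F_p)$. For every prime $p$, $\kappa$ lifts to order $\mu_p$ over $\Z_p$, and it does not lift to order $\mu_p+1$ over $\F_p$. For $p=2$, this follows from Lemma \ref{height} and Proposition \ref{geom}. For odd $p$, it follows from Proposition \ref{obs}, because (\ref{crude}) and Theorem \ref{sigma} give
$$q-\sigma(\F_p)=q-\sigma(\Z_p)=2\mu_p.$$

Now let $p$ be the smallest prime that is not invertible in $R$. There is an additive map $R\to R/pR\to\F_p$ sending $1$ to $1$. So a lift over $R$ gives a lift over $\F_p$, and this forces $m\leq\mu_p$.

Conversely, suppose $m\leq\mu_p$. Let $d\,\Z$ be the image of
$$u^{m-1}:H_{2m-2}(K_{hS^1};\Z)\longrightarrow\Z.$$
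The number $\mu_\ell$ is a nondecreasing function of the prime $\ell$. So $\kappa$ lifts to order $m$ over $\Z_\ell$ for every $\ell\geq p$. By Lemma \ref{height} and the flatness of $\Z_\ell$, no such $\ell$ divides $d$. Hence $d$ is invertible in $R$, and Lemma \ref{height} shows that $\kappa$ lifts to order $m$ over $R$.\hfill$\Box$

\end{document}
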